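\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}{Condition}

\newcommand{\Fr}{\mathcal F}
\newcommand{\Ideal}{\mathcal I}
\newcommand{\Rel}{\mathcal R}
\newcommand{\Mon}{\mathcal M}
\newcommand{\SP}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\Ft}{\mathrm F}
\newcommand{\Dp}{\mathrm{Dp}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\br}{\mathrm{br}}
\DeclareMathOperator{\supp}{supp}

\title{Small Cancellation Rings at the Optimal Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atkarskaya, Kanel-Belov, Plotkin and Rips proved that a quotient of the group algebra of a free group is non-trivial, and described its structure, when the relations satisfy three axioms with a constant $\tau\geqslant10$. We obtain non-triviality, a filtration, a linear basis and a greedy algorithm for every $\tau\geqslant3$. For $\tau=2$ the ring can be zero. In the structure theorem we also replace the Isolation Axiom by a strictly weaker homological condition, and we show that it cannot simply be omitted, however large $\tau$ is.

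\medskip
\noindent{\bf R\'esum\'e.}
Nous \'etablissons le th\'eor\`eme de structure des anneaux \`a petite simplification pour $\tau\geqslant3$, au lieu de $\tau\geqslant10$. Cette borne est optimale. L'axiome d'isolation peut \^etre remplac\'e par une condition homologique plus faible, mais il ne peut pas \^etre supprim\'e.
\end{abstract}

\section{Introduction}

Atkarskaya, Kanel-Belov, Plotkin and Rips \cite{AKPR}, \cite{AKPR1} carried small cancellation theory over from groups to quotients of the group algebra of a free group. Their theory rests on three axioms and a constant $\tau\geqslant10$. The analogy with groups suggests a much smaller constant, and it offers no counterpart of the third axiom. This leads to the question:

\medskip
\centerline{\it ``how much small cancellation does a ring need?''}

\medskip\noindent
We find the exact constant and explain what the third axiom does.

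\subsection{Motivation and results}

If a group relator is not a product of $2\tau$ pieces, then, however it is cut in two, one half is not a product of $\tau$ pieces. So the classical condition $C(7)$ of \cite{LS} corresponds to $\tau=3$, while $\tau\geqslant10$ reaches only the groups with $C(22)$ treated in \cite{AKPR1}. To our knowledge the bound $10$ has not been lowered. The later results of Atkarskaya \cite{At} on free subalgebras and non-amenability use larger constants.

Let $\A$ be a ring whose relations satisfy the Compatibility Axiom and the Small Cancellation Axiom. Over an arbitrary field we prove the following.

\begin{itemize}
\item If $\tau\geqslant3$ and one of the Isolation Axioms holds, then $\A\neq0$. Moreover, $\A$ has a filtration with only the expected dependencies, its graded components are sums of explicit tensor products, and it has a basis of monomials (Theorems \ref{structure} and \ref{main}).
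\item Under the same assumptions the ideal has a Gr\"obner basis and a greedy algorithm (Theorem \ref{greedy}).
\item In the first item, Isolation can be replaced by the vanishing of certain first homology groups. This condition is strictly weaker (Subsection \ref{examples}).
\item Non-triviality fails for $\tau=2$. Without Isolation or a substitute for it, it fails for every $\tau$ (Theorem \ref{sharp}).
\end{itemize}

The general plan comes from \cite{AKPR1}: filter by a pair of integers, prove a Main Lemma on dependencies, and compute the graded components as tensor products. Our filtration is not literally theirs, because we replace virtual members of a chart by \emph{forced cells}. Cells are borrowed from graphical small cancellation, see \cite{Gru}. Counting the cells along a word gives the coned-off metric of \cite{GS}, and the action of cell stabilizers is modelled on rotating families \cite{DGO}. Tensor products over a common subring, and the role of flatness, go back to Cohn's work on amalgams \cite{Co}. The Main Lemma is a relative of the Diamond Lemma \cite{Be}. No theorem from these papers is used in the proofs.

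\subsection{Cell presentations, background}

Let $k$ be a field and $\Fr$ a free group with a fixed non-empty basis. Elements of $\Fr$ are called monomials and are identified with reduced words. They are the vertices of the Cayley tree $T$, on which $\Fr$ acts from the left. The oriented segment $[g,h]$ has label $g^{-1}h$. Every $u\neq1$ has an axis, which lies in every $u$-invariant subtree, and $u^ng$ converges to the attracting end of this axis for each vertex $g$.

A graphical presentation of a group can be seen as a family of subtrees of $T$ with normal subgroups of their stabilizers. We replace the normal subgroups by ideals.

\begin{defin}
A \emph{cell presentation} consists of an $\Fr$-invariant set of subtrees of $T$, called \emph{cells}, that cover all edges, and of two-sided ideals $J_C\subseteq kG_C$, where $G_C$ is the stabilizer of the cell $C$. We require $J_{gC}=gJ_Cg^{-1}$. The presentation defines the ring $\A=k\Fr/\Ideal$, where $\Ideal$ is generated by all $J_C$.

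A \emph{layout} is a non-zero element $qU$ with $q\in J_C$ and $U\in\Fr$. Layouts span $\Ideal$. A \emph{piece} is a vertex, or a segment lying in two different cells.

The presentation satisfies $(\mathrm C_\tau)$ if for every cell $C$, all $g,h\in C$ and every non-zero $q\in J_C$ there is $u\in\supp q$ such that $[g,uh]$ is not a union of $\tau$ or fewer pieces.
\end{defin}

\begin{lemma}\label{sum}
Assume $(\mathrm C_\tau)$ with $\tau\geqslant1$. Consider a finite sum $\sum q_{C,h}h$, where $C$ runs over cells containing $1$, $h$ runs over representatives of the $G_C$-orbits of vertices of $C$, and $q_{C,h}\in J_C$. Each non-zero term has a monomial $V$ that occurs in no other term and for which $[1,V]$ is not a union of $\tau$ pieces.
\end{lemma}

\begin{proof}
Take $V$ given by $(\mathrm C_\tau)$. As $[1,V]$ is not a piece, $V$ determines the cell $C\ni1$. It then determines the orbit of $h$.
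\end{proof}

\subsection{The axioms for the ring case}

We restate the axioms of \cite{AKPR}. Let $\Rel\subseteq k\Fr\setminus\{0\}$ be a set of relations and $\Mon$ the set of their monomials.

\begin{condition}[Compatibility Axiom]
$\Rel$ is closed under non-zero scalars. If $p\in\Rel$, $x$ is a letter and a monomial of $p$ begins with $x^{-1}$, then $xp\in\Rel$. If a monomial of $p$ ends with $x^{-1}$, then $px\in\Rel$.
\end{condition}

A word $c\in\Mon$ is a \emph{small piece} if $c=1$ or if it lacks the following property, in which $a_1ca_2$ and $b_1cb_2$ are reduced as written:
\begin{itemize}
\item[(N)] if $p\in\Rel$, $a_1ca_2\in\supp p$ and $b_1cb_2\in\Mon$, then $b_1a_1^{-1}p\in\Rel$ and $pa_2^{-1}b_2\in\Rel$.
\end{itemize}
The set $\SP$ of small pieces and the set $\Mon$ are closed under subwords. For $a\in\Mon$ let $\Lambda(a)$ be the least number of small pieces whose concatenation is $a$, or $\infty$ if there is no such factorization.

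\begin{condition}[Small Cancellation Axiom]
Every non-zero linear combination of relations has a monomial $a$ with $\Lambda(a)\geqslant\tau+1$.
\end{condition}

Monomials of the same relation are \emph{incident}. Two monomials are \emph{$\theta$-linked} if they are the ends of a sequence in which neighbours are incident and all terms have $\Lambda\geqslant\theta$. An occurrence of a word of $\Mon$ is \emph{maximal} if it lies in no longer such occurrence.

\begin{condition}[Isolation Axiom, left-sided]
Let $\theta=\tau-1$. There are no $\theta$-linked monomials $m_1\neq m_2$ and $a\in\Mon$ with $\Lambda(a)\geqslant\theta$ such that:
\begin{enumerate}
\item for $j=1,2$, the word $am_j$ is reduced, is not in $\Mon$, and has $m_j$ as a maximal occurrence;
\item if $ae_j$ is the maximal occurrence in $am_j$ containing $a$, then $e_1^{-1}m_1=e_2^{-1}m_2$;
\item for some $l_1,l_2\in\SP$ the words $l_ja$ are reduced and lie in $\Mon$, and $l_1ae_1$, $l_2ae_2$ are $\theta$-linked.
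\end{enumerate}
\end{condition}

The right-sided axiom is the mirror image. In \cite{AKPR} the threshold is $\theta=\tau-2$. That version forbids more configurations, so it implies ours.

The next lemma will provide examples.

\begin{lemma}\label{converse}
Suppose a cell presentation satisfies $(\mathrm C_\tau)$, $\tau\geqslant1$. Let $\Rel$ consist of all $g^{-1}qh$ with $0\neq q\in J_C$ and $g,h\in C$. Then $\Rel$ generates $\Ideal$ and satisfies the Compatibility Axiom and the Small Cancellation Axiom with the same $\tau$. Every small piece is the label of a piece.
\end{lemma}

\begin{proof}
The monomials of $g^{-1}qh$ label the segments $[g,uh]\subseteq C$, $u\in\supp q$. A move in the Compatibility Axiom shifts $g$ or $uh$ along such a segment, so it preserves $\Rel$. If $[1,c]$ lies in only one cell, then all extensions of $c$ in $\Mon$ are read in that cell, and the moves in (N) also keep $g$ and $h$ in their cell. So $c$ has property (N). Finally, a linear combination of relations is a sum as in Lemma \ref{sum}.
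\end{proof}

\subsection{From relations to cells}\label{cells}

In this subsection $\Rel$ satisfies the Compatibility Axiom and the Small Cancellation Axiom with $\tau\geqslant3$. We attach a cell presentation to it.

Every relation has a monomial outside $\SP$. It also has at least two monomials, since otherwise Compatibility would give $1\in\Rel$. For $q\in\Fr\Rel\Fr$ put
$$
\Omega(q)=\{(g,h)\in\Fr\times\Fr\mid g^{-1}qh\in\Rel\},
$$
and let $C(q)$ be the projection of $\Omega(q)$ to the first factor. Then $C(gqh)=gC(q)$. By Compatibility, for every $m\in\supp q$,
\begin{equation}\label{moves}
(g,h)\in\Omega(q)\ \Longrightarrow\ [g,mh]\times\{h\}\subseteq\Omega(q),\quad \{g\}\times[h,m^{-1}g]\subseteq\Omega(q).
\end{equation}

\begin{lemma}\label{tree}
Let $m,m'\in\supp q$. Then $C(q)$ is a subtree invariant under $m'm^{-1}$, and the second projection of $\Omega(q)$ is $m^{-1}C(q)$.
\end{lemma}

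\begin{proof}
By \eqref{moves}, $g\in C(q)$ if and only if $(g,m^{-1}g)\in\Omega(q)$, and $h$ is in the second projection if and only if $(mh,h)\in\Omega(q)$. So the second projection is $m^{-1}C(q)$ for every $m$, which gives the invariance. Take $u=m'm^{-1}\neq1$ and $g\in C(q)$. By \eqref{moves}, $[g,ug]\subseteq C(q)$. Hence $C(q)$ contains the connected set $\bigcup_nu^n[g,ug]$, which joins $g$ to the axis of $u$.
\end{proof}

Call $q$ \emph{complete} if $\Omega(q)=C(q)\times m^{-1}C(q)$. Incomplete relations turn out to be very special. Call a letter $x$ \emph{exceptional} if $x,x^{-1}\notin\SP$ and there is a relation
$$
q_x=x^{-1}-\beta b\in\Rel\quad\text{with}\quad b\in\SP,\quad xbx\notin\Mon .
$$
The word $b$ does not contain $x^{\pm1}$. The relation $q_x$ is unique, because the difference of two such relations is supported on $\SP$.

\begin{lemma}\label{incomplete}
If $q$ is not complete, then $q\in k^*\Fr q_x\Fr$ for an exceptional letter $x$.
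\end{lemma}

\begin{proof}
We first find $p\in\Fr q\Fr$ and letters $x,y$ with $p,xp,py\in\Rel$ and $xpy\notin\Rel$. Suppose there are none. The rows $\Omega_h=\{g\mid(g,h)\in\Omega(q)\}$ are connected by \eqref{moves}. So two rows with adjacent indices coincide as soon as they intersect. Put $v=m'^{-1}m\neq1$. For $h\in m^{-1}C(q)$, all rows with index in $[h,vh]$ contain $mh$, and therefore coincide. Thus the row is constant on $\bigcup_nv^n[h,vh]$, which contains the axis of $v$. All non-empty rows are then equal, and $q$ is complete, a contradiction.

Let $a\notin\SP$ be a monomial of $p$. If $xa$ and $ay$ are reduced, then (N), applied to $py$, gives $xpy\in\Rel$. If $x$ cancels against $a$, then $x^{-1}$ is still the first letter of $a\cdot y$ unless $a=x^{-1}=y^{-1}$, and Compatibility gives $xpy\in\Rel$. The same holds if $y$ cancels. Hence $y=x$, $x^{-1}\notin\SP$, and
$$
p=\alpha x^{-1}+\textstyle\sum_j\beta_jb_j,\qquad b_j\in\SP .
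$$
We have $x\notin\SP$, since otherwise all monomials of $xp$ have $\Lambda\leqslant2$. We have $xb_jx\notin\Mon$, since otherwise (N) for the monomial $xb_j$ of $xp$ gives $xpx\in\Rel$.

Suppose there are two words $b_1\neq b_2$, and put $u_j=xb_j$. The support of $xp$ contains $1,u_1,u_2$, so $u_1^{-1}\in C(xp)$ by Lemma \ref{tree}. Hence $u_1(xp)u_1^{-1}\in\Rel$. Its monomial $u_1u_2u_1^{-1}=xb_1x(b_2\cdot b_1^{-1})x^{-1}$ contains $xb_1x$, which is impossible. So $p=\alpha q_x$.
\end{proof}

A \emph{complete cell} is a tree $C=C(q)$ with $q$ complete. Let $\Rel_C$ be the set of complete $q$ with $C(q)=C$ and $\supp q\subseteq G_C$. If $q$ is complete and $m\in\supp q$, then $qm^{-1}\in\Rel_{C(q)}$. The set $\Rel_C$ is stable under multiplication by $G_C$ on both sides, so it spans an ideal $J_C$ of $kG_C$. For $q\in\Rel_C$ we have $\Omega(q)=C\times C$. In particular, every segment of $C$ has its label in $\Mon$.

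\begin{lemma}\label{complete}
Let $C$ be a complete cell.
\begin{enumerate}
\item[(a)] If $\sigma\subseteq C$ has its label outside $\SP$, then every segment that extends $\sigma$ and has its label in $\Mon$ lies in $C$.
\item[(b)] Let $C'\neq C$ be a complete cell. Every segment of $C\cap C'$ is labelled by a product of two small pieces, and every edge of $C\cap C'$ by a small piece.
\item[(c)] No edge of $C$ is labelled by an exceptional letter.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $\sigma=[1,c]$. Take $q\in\Rel_C$ with $1\in\supp q$. The relation $qc$ has the monomial $c$. If $b_1cb_2\in\Mon$, then (N) gives $b_1qc,\ qcb_2\in\Rel$. So $b_1^{-1},cb_2\in C$.

(b) Let $\xi$ be the attracting end of some $v\in G_C\setminus\{1\}$. We claim that a segment $\sigma\subseteq C\cap C'$ has its label in $\SP$ if it can be prolonged, at one of its ends, to a ray converging to $\xi$.

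Suppose not. By (a), $C$ and $C'$ have the same vertices beyond that end. Let $g\in C\cup C'$. Choose a vertex $g_1$ of the ray, beyond $\sigma$, that also lies on $[g,\xi)$. Take $q\in\Rel_C$ and $h\in C$. For large $n$, all vertices $v^nmh$ with $m\in\supp q$ lie beyond $g_1$ in the direction of $\xi$. Since $g_1^{-1}v^nqh\in\Rel$, one of the segments $[g_1,v^nmh]\subseteq C\cap C'$ has its label outside $\SP$. Its extension $[g,v^nmh]$ lies in one of the two cells, and hence in both by (a). So $C=C'$, a contradiction.

Now cut any segment $[g,g']\subseteq C\cap C'$ at the median of $g,g',\xi$. The claim applies to both parts. For an edge, one of the parts is the whole edge.

(c) Suppose $[1,x]\subseteq C$ with $x$ exceptional. Removing this edge splits $C$ into $C^-\ni1$ and $C^+\ni x$. Since $xbx\notin\Mon$, no segment of $C$ is labelled by $xbx$ or by its inverse.

Let $h\in C^-$. Then $x^{-1}h\in\Mon$, so $q_xh\in\Rel$ by (N), and $xq_xh\in\Rel$ by Compatibility. Thus $x\cdot b\cdot h\in\Mon$. This word begins with $x$, because $h$ does not begin with $b^{-1}x^{-1}$. By (a), $xbh\in C$. So $xbC^-\subseteq C$.

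By Compatibility, $\Rel$ also contains
$$
\bar q_x=-\beta^{-1}b^{-1}q_xx=x-\beta^{-1}b^{-1}.
$$
If $xh\in C^+$, then in the same way $x^{-1}\bar q_xh\in\Rel$. Its monomial $x^{-1}\cdot b^{-1}\cdot h$ begins with $x^{-1}$, and (a), applied to $[x,1]$, gives $b^{-1}h\in C$. So $(xb)^{-1}C^+\subseteq C$.

Since $G_C\neq1$, one of $C^\pm$ contains another edge labelled $x$. Therefore $C$ shares an edge labelled $x$ with $xbC$ or with $(xb)^{-1}C$. By (b), $xb\in G_C$. Then $xbx\in C$, a contradiction.
\end{proof}

\begin{proposition}\label{presentation}
The ideal generated by $\Rel$ is given by a cell presentation satisfying $(\mathrm C_\tau)$. In it, two different cells with $G_C\cap G_{C'}\neq1$ are both complete.
\end{proposition}

\begin{proof}
Suppose $x$ and $x^{-1}$ are both exceptional, with $q_{x^{-1}}=x-\beta'b'$. We check that $q_{x^{-1}}=\bar q_x$. The word $bx$ is a monomial of $q_xx\in\Rel$, so (N) gives $bq_{x^{-1}},\,b\bar q_x\in\Rel$. Their difference is $\beta^{-1}-\beta'\,b\cdot b'$. If it is non-zero, then $b\cdot b'\notin\SP$. Next, $x^{-1}b'\in\Mon$, so $q_xb'\in\Rel$ and $xq_xb'\in\Rel$. Hence $x(b\cdot b')\in\Mon$. Now (N) gives $xbq_{x^{-1}}\in\Rel$, so $xbx\in\Mon$, a contradiction.

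We take cells of three kinds.
\begin{itemize}
\item The complete cells, with the ideals $J_C$ above.
\item For one exceptional letter $x$ from each pair $\{x,x^{-1}\}$ that contains one, the translates of the axis of $xb$. The stabilizer of the axis is $\langle xb\rangle$, and its ideal is generated by $1-\beta xb$. We call these \emph{line cells}.
\item All edges not covered so far, with the zero ideal.
\end{itemize}
By Lemma \ref{incomplete} this presentation defines the right ideal.

By Lemma \ref{complete}(c), an edge with an exceptional label lies in exactly one cell. If $G_C\cap G_{C'}\neq1$, the two cells share an axis, so neither is a line cell or an edge. In a line cell, at most one of the segments $[g,uh]$ avoids the exceptional edges, while a non-zero element of $J_C$ has at least two monomials. So $(\mathrm C_\tau)$ holds for line cells.

Let $C$ be complete, and let $\rho\subseteq C$ be a union of $j\geqslant2$ pieces. We claim that
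\begin{equation}\label{count}
\text{the label of $\rho$ has $\Lambda\leqslant j$.}
\end{equation}
A piece shared by $C$ and a line cell is labelled by a subword of $b$ or of $b^{-1}$. Its label is in $\SP$, since otherwise $x^{-1}b^{-1}\in\Mon$ and part (a) of Lemma \ref{complete} would contradict part (c). So either all $j$ pieces have labels in $\SP$, or one whose label is outside $\SP$ lies in a complete cell $C'\neq C$. In the latter case $\rho\subseteq C'$ by (a), and $\Lambda\leqslant2$ by (b). This proves \eqref{count}.

For $0\neq q\in J_C$ and $g,h\in C$, the element $g^{-1}qh$ is a linear combination of relations. So the Small Cancellation Axiom and \eqref{count} give $(\mathrm C_\tau)$.
\end{proof}

\subsection{Towards a filtration: chains, forced cells and the characteristic of a monomial}

In this subsection and the next two, we fix any cell presentation satisfying $(\mathrm C_3)$.

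A \emph{chain} from $g$ to $h$ is a sequence of cells $C_1,\dots,C_n$ with $g\in C_1$, $h\in C_n$ and $C_j\cap C_{j+1}\neq\emptyset$. It covers $[g,h]$. Let $d(g,h)$ be the least length of such a chain, with $d(g,g)=0$. If $y\in[g,h]$, then $d(g,y)\leqslant d(g,h)$.

A \emph{geodesic chain for $U$} is a chain from $1$ to $U$ of length $d(1,U)$. Its non-consecutive cells are disjoint. The position of a cell $C$ in it is $1+\min_{y\in C}d(1,y)$, so it depends only on $C$.

\begin{defin}
A cell is \emph{forced for $U$} if it occurs in every geodesic chain for $U$. Let $\nu(U)$ be the number of forced cells. The \emph{characteristic} of $U$ is
$$
f(U)=(d(1,U),\nu(U)),
$$
and characteristics are compared lexicographically. In particular $f(1)=(0,0)$.
\end{defin}

Number the pairs $(r,s)$ with $0\leqslant s\leqslant r$ in increasing order by $0,1,2,\dots$ Let $\Ft_n\subseteq k\Fr$ be the span of the monomials whose characteristic has number at most $n$, and put $\Ft_{-1}=0$.

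The following lemma is the source of the constant $3$.

\begin{lemma}\label{three}
Let $g,h$ be the projections of $1,U$ to a cell $C$. If $C$ is not forced for $U$, then $[g,h]$ is a union of at most three pieces.
\end{lemma}

\begin{proof}
We may assume $g\neq h$, so that $[g,h]\subseteq[1,U]$. Take a geodesic chain avoiding $C$. Let $C_i$ and $C_j$ be its first and last cells that meet $C$. The cells strictly between them can be replaced by $C$, so $j-i\leqslant2$. Thus at most three cells different from $C$ cover $[g,h]$.
\end{proof}

If a chain from $1$ to $U$ contains $C$ and $u\in G_C$, we can multiply all cells after $C$ by $u$. The result is a chain from $1$ to $uU$. We call this operation \emph{transport}.

\begin{lemma}\label{replace}
Let $C$ be forced for $U$ and $u\in G_C$. Then $f(uU)\leqslant f(U)$, with equality if and only if $C$ is forced for $uU$. In that case transport is a bijection between the geodesic chains for $U$ and those for $uU$.
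\end{lemma}

\begin{proof}
Transport gives $d(1,uU)\leqslant d(1,U)$. Suppose these are equal. Two geodesic chains that differ at some position still differ there after transport. So the forced positions of $uU$ are among those of $U$, and the position of $C$ is lost if $C$ is not forced for $uU$. If $C$ is forced for $uU$, apply the same argument to $u^{-1}$.
\end{proof}

\begin{corollary}\label{top}
Let $0\neq q\in J_C$. The cell $C$ is forced for at least one monomial of the layout $qU$. The monomials for which it is forced are exactly those of largest characteristic.
\end{corollary}

\begin{proof}
With $g,h$ as in Lemma \ref{three}, the projection of $uU$ to $C$ is $uh$. Apply $(\mathrm C_3)$ and Lemmas \ref{three} and \ref{replace}.
\end{proof}

Being forced can be tested locally. For a cell $C$ and a monomial $U$, let $P^-$ and $P^+$ be the sets of vertices $y\in C$ that minimize $d(1,y)$ and $d(y,U)$, respectively. Say that $C$ \emph{separates} two of its subsets if they are disjoint and no other cell meets both.

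\begin{lemma}\label{criterion}
$C$ is forced for $U$ if and only if $C$ separates $P^-$ and $P^+$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the two minima. Then $d(1,U)\leqslant a+b+1$, with equality if $C$ is forced. Shortest chains from $1$ to $P^-$ and from $P^+$ to $U$ avoid $C$. So if $C$ does not separate $P^-$ and $P^+$, there is a chain of length at most $a+b+1$ avoiding $C$, and $C$ is not forced.

Conversely, suppose $P^-\cap P^+=\emptyset$ and a geodesic chain $Z_1,\dots,Z_n$ avoids $C$. The projections $g,h$ of $1,U$ to $C$ lie in $P^-,P^+$ respectively. So $g\neq h$ and $[g,h]\subseteq[1,U]$. By monotonicity of $d$, the sets $P^-$ and $P^+$ meet $[g,h]$ in segments $[g,y]$ and $[y',h]$, with $y$ strictly before $y'$.

Suppose an edge of $[y,y']$ lies in $Z_s$. One of its ends is outside $P^-$, so $s>a$. One of its ends is outside $P^+$, so $n-s+1>b$. Since $n\leqslant a+b+1$, we get $s=a+1$. Hence $Z_{a+1}$ contains both $y$ and $y'$.
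\end{proof}

Two properties of these sets will be used. First, replacing $U$ by $uU$, where $u\in G_C$, keeps $P^-$ and replaces $P^+$ by $uP^+$. Second, if $C$ is forced and has position $r$, then
\begin{equation}\label{neighbours}
P^-=\bigcup\,(C\cap C_{r-1}),\qquad P^+=\bigcup\,(C\cap C_{r+1}).
\end{equation}
The unions run over all geodesic chains $C_1,\dots,C_n$ for $U$, with $C_0=\{1\}$ and $C_{n+1}=\{U\}$.

\subsection{Classes of monomials and dependencies}

Fix $U$, and let $D_1,\dots,D_\nu$ be its forced cells in their order. Write $G_i=G_{D_i}$ and $J_i=J_{D_i}$, and let $P_i^\pm$ be the sets of Lemma \ref{criterion} for $D_i$. Put
$$
N_i=\{u\in G_i\mid D_i\text{ is forced for }uU\},\qquad K_i=G_i\cap G_{i+1},
$$
with $K_0=K_\nu=1$. The group $K=K(U)=K_1\times\dots\times K_{\nu-1}$ acts on $\prod G_i$ by $(u_i)\mapsto(t_{i-1}u_it_i^{-1})$, where $t_0=t_\nu=1$. The map
$$
\mu(u_1,\dots,u_\nu)=u_1\cdots u_\nu U
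$$
is constant on the orbits.

\begin{proposition}\label{product}
Let $V=\mu(u_1,\dots,u_\nu)$ and $w_i=u_1\cdots u_{i-1}$.
\begin{enumerate}
\item[(a)] $f(V)\leqslant f(U)$, with equality if and only if $u_i\in N_i$ for all $i$. In that case the forced cells of $V$ are the $w_iD_i$.
\item[(b)] $K_{i-1}N_iK_i=N_i$, and the fibres of $\mu$ on $\prod N_i$ are the $K$-orbits.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemma \ref{criterion}, $u\in N_i$ if and only if $D_i$ separates $P_i^-$ and $uP_i^+$.

Transport each geodesic chain for $U$ at $D_\nu,\dots,D_1$, in this order. We obtain chains from $1$ to $V$, which we call inherited. As in Lemma \ref{replace}, they show that $f(V)\leqslant f(U)$. In the case of equality they are geodesic, and the forced cells of $V$ are the $w_iD_i$. By \eqref{neighbours}, the two sets attached to $V$ and $w_iD_i$ then contain $w_iP_i^-$ and $w_iu_iP_i^+$. So $w_iD_i$ separates the latter sets, and $u_i\in N_i$.

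Conversely, let $u_i\in N_i$ for all $i$. Put $U_i=u_i\cdots u_\nu U$ and $U_{\nu+1}=U$. We show by descending induction that $f(U_i)=f(U)$ and that all geodesic chains for $U_i$ are inherited. Assume this for $U_{i+1}$. Then $D_i$ is forced for $U_{i+1}$, and the cells next to $D_i$ have not been moved. By \eqref{neighbours}, the sets attached to $U_{i+1}$ and $D_i$ are still $P_i^\pm$. Hence $D_i$ is forced for $U_i=u_iU_{i+1}$, and Lemma \ref{replace} completes the step.

(b) By (a), $\prod N_i$ is $K$-invariant, which gives the first statement. Suppose $(u_i)$ and $(u_i')$ in $\prod N_i$ have the same image. Comparing forced cells, we see that $t_i=(u_1'\cdots u_i')^{-1}(u_1\cdots u_i)$ stabilizes $D_i$ and $D_{i+1}$. Also $t_\nu=1$, and $u_i'=t_{i-1}u_it_i^{-1}$.
\end{proof}

Consider the equivalence relation generated by $V\sim uV$, where $u\in G_C$ and $C$ is forced for both $V$ and $uV$. By Proposition \ref{product}, the \emph{class} of $U$ is $\Sigma=\mu(\prod N_i)$. By Corollary \ref{top}, the monomials of largest characteristic in a layout lie in a single class.

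Define the $(kK_{i-1},kK_i)$-bimodules $Q_i$ and the $kK$-module $Q(U)$ by
$$
Q_i=kG_i\big/\big(J_i+k[G_i\setminus N_i]\big),\qquad Q(U)=Q_1\otimes_k\dots\otimes_kQ_\nu .
$$
For $\nu=0$ we put $Q(U)=k$. Here is our substitute for Isolation.

\begin{condition}[Acyclicity Axiom]
$H_1(K(U),Q(U))=0$ for every monomial $U$.
\end{condition}

\begin{remark}\label{flat}
The axiom is automatic if stabilizers of different cells intersect trivially. It also holds if every $Q_i$ is flat as a left $kK_{i-1}$-module. Indeed, the homology of $K_{\nu-1}$ with coefficients in $Q_{\nu-1}\otimes_kQ_\nu$ is $\mathrm{Tor}_*^{kK_{\nu-1}}(Q_{\nu-1},Q_\nu)$. This vanishes in positive degrees, and in degree zero it is again flat on the left. Induction and the Hochschild--Serre spectral sequence finish the argument.
\end{remark}

Let $\Dp(\Ft_n)$ be the span of the layouts that lie in $\Ft_n$. These are the expected dependencies.

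\begin{lemma}[Main Lemma]\label{mainlemma}
Under the Acyclicity Axiom,
$$
\Dp(\Ft_n)\cap\Ft_{n-1}=\Dp(\Ft_{n-1}).
$$
\end{lemma}

\begin{proof}
Fix a class $\Sigma\subseteq\Ft_n\setminus\Ft_{n-1}$ and $U\in\Sigma$. Let $\pi\colon J_i\to kN_i$ delete the monomials outside $N_i$. This is a map of bimodules with cokernel $Q_i$, and it is injective by Corollary \ref{top}. By the K\"unneth formula, the tensor product over $k$ of these two-term complexes is an exact sequence of $kK$-modules
$$
E_2\xrightarrow{\ \partial\ }E_1\xrightarrow{\ \partial\ }E_0\longrightarrow Q(U)\longrightarrow0 .
$$
Here $E_0=\bigotimes kN_i$, and $E_j$ is the direct sum of the products in which $j$ of the factors $kN_i$ are replaced by $J_i$.

Let $Z=\partial E_1$. Taking coinvariants is right exact, so $(E_2)_K\to(E_1)_K\to Z_K\to0$ is exact. The Acyclicity Axiom shows that $Z_K\to(E_0)_K$ is injective. By Proposition \ref{product}(b), $(E_0)_K=k\Sigma$. Therefore
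\begin{equation}\label{exact}
(E_2)_K\longrightarrow(E_1)_K\longrightarrow k\Sigma\longrightarrow Q(U)_K\longrightarrow0
\end{equation}
is exact.

Extend $\mu$ multilinearly. It defines a $K$-invariant map $E_1\to\Dp(\Ft_n)$. By Proposition \ref{product}(a), $\mu(y)$ is congruent modulo $\Ft_{n-1}$ to the image of $y$ in $k\Sigma$. Every layout whose highest monomials lie in $\Sigma$ has the form $\mu(y)$. Indeed, it can be written as $qV$, where $V=\mu(u_1,\dots,u_\nu)\in\Sigma$ and $q\in J_{w_iD_i}$, and it is obtained by replacing $u_i$ with $w_i^{-1}qw_iu_i\in J_i$.

Now let $X\in\Dp(\Ft_n)\cap\Ft_{n-1}$. Modulo $\Dp(\Ft_{n-1})$ we have $X=\sum_\Sigma\mu(y_\Sigma)$. Different classes are disjoint, so each $y_\Sigma$ has zero image in $k\Sigma$. By \eqref{exact}, $\mu(y_\Sigma)\in\mu(\partial E_2)$.

Take a generator of $E_2$ with entries $q\in J_i$ and $q'\in J_j$, and with monomials in the other places, which we omit from the notation. Up to sign, $\mu$ sends its boundary to
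$$
\mu(\pi q\otimes q'-q\otimes\pi q')=\mu\big(q\otimes(q'-\pi q')\big)-\mu\big((q-\pi q)\otimes q'\big).
$$
The first term on the right is a combination of layouts in which the $j$-th entry is outside $N_j$. By Proposition \ref{product}(a) these layouts lie in $\Ft_{n-1}$. The second term is treated in the same way. Hence $X\in\Dp(\Ft_{n-1})$. The reverse inclusion is clear.
\end{proof}

\subsection{The graded space, non-triviality and a basis}

Let $\Gr_n(\A)=(\Ft_n+\Ideal)/(\Ft_{n-1}+\Ideal)$.

\begin{theorem}\label{structure}
Suppose a cell presentation satisfies $(\mathrm C_3)$ and the Acyclicity Axiom. Then:
\begin{enumerate}
\item $\Ft_n\cap\Ideal=\Dp(\Ft_n)$ for all $n$.
\item With one monomial $U$ chosen in each class $\Sigma\subseteq\Ft_n\setminus\Ft_{n-1}$,
$$
\Gr_n(\A)\cong\bigoplus_\Sigma\ Q_1\otimes_{kK_1}Q_2\otimes_{kK_2}\dots\otimes_{kK_{\nu-1}}Q_\nu .
$$
If in every class we choose monomials that map to a basis of its summand, their union is a basis of $\A$.
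\item The monomials without forced cells are linearly independent in $\A$. In particular, $\A\neq0$.
\item For each cell $C$, the map $kG_C/J_C\to\A$ is injective.
\end{enumerate}
\end{theorem}

\begin{proof}
An element of $\Ft_n\cap\Ideal$ lies in $\Dp(\Ft_N)$ for some $N\geqslant n$. The Main Lemma lowers $N$ to $n$, which proves 1. Thus $\Gr_n(\A)=\Ft_n/(\Ft_{n-1}+\Dp(\Ft_n))$. By \eqref{exact} this is the direct sum of the spaces $Q(U)_K$, which proves 2. A monomial without forced cells, such as $1$, forms a class by itself, with summand $k$. This proves 3.

For 4 we may assume $1\in C$. Let $X\in kG_C\cap\Ideal$. All monomials of $X$ have $f\leqslant(1,1)$, so by 1 it is a combination of layouts with the same property. By Corollary \ref{top}, each of them lies in $J_{C'}h$ for a cell $C'$ containing $1$ and $h$. Group them as in Lemma \ref{sum}. Each non-zero term then has a monomial $V\in\supp X\subseteq G_C$ for which $[1,V]$ is not a piece. So $C'=C$ and $h\in G_C$. Hence $X\in J_C$.
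\end{proof}

\subsection{Isolation implies Acyclicity}

We keep the notation attached to a monomial $U$.

\begin{defin}
A \emph{block structure} for $U$ is a partition of each $N_i$ into \emph{long} parts and one-element \emph{short} parts, such that:
\begin{enumerate}
\item[(B1)] multiplication by $K_{i-1}$ on the left and by $K_i$ on the right permutes the long parts and permutes the short parts;
\item[(B2)] the support of every non-zero element of $J_i$ meets a long part, and $J_i$ is spanned by elements whose support meets only one long part;
\item[(B3)] $K$ acts freely on the set of tuples of parts $c=(c_1,\dots,c_\nu)$.
\end{enumerate}
\end{defin}

If $K=1$, we get a block structure by taking each $N_i$ as one long part.

Given a block structure, well-order every part. For a long part $c_i$, let $J(c_i)\subseteq kc_i$ consist of the $c_i$-components of the elements of $J_i$ that meet no other long part. For a short part put $J(c_i)=0$. Call $u\in c_i$ \emph{normal} if it is not the largest monomial of a non-zero element of $J(c_i)$. The normal elements form a basis of $kc_i/J(c_i)$. Finally, choose one tuple $c$ in each $K$-orbit.

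\begin{lemma}\label{free}
If $U$ has a block structure, then $Q(U)$ is a free $kK$-module. A basis is formed by the tensors $u_1\otimes\dots\otimes u_\nu$ with $u_i\in c_i$ normal, where $c$ runs over the chosen tuples.
\end{lemma}

\begin{proof}
By (B2), the short elements are linearly independent in $Q_i$, and the quotient of $Q_i$ by their span is the direct sum of the spaces $kc_i/J(c_i)$ with $c_i$ long. So $Q(U)$ has a finite $K$-invariant filtration, by the number of long entries, with graded module $\bigoplus_c\bigotimes_ikc_i/J(c_i)$. By (B3), $K$ permutes these summands freely. The graded module is thus free on the stated tensors, and hence so is $Q(U)$.
\end{proof}

\begin{proposition}\label{isolation}
Let $\Rel$ satisfy the Compatibility Axiom, the Small Cancellation Axiom with $\tau\geqslant3$ and one of the Isolation Axioms. Then, in the presentation of Proposition \ref{presentation}, every monomial has a block structure.
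\end{proposition}

\begin{proof}
\emph{The partitions.} If $K_{i-1}=K_i=1$, take $N_i$ as one long part. Then (B2) follows from Corollary \ref{top}.

Otherwise $D_i$ is complete. Let $g_i,h_i$ be the projections of $1,U$ to $D_i$. Put
$$
Y_i^-=\begin{cases}D_{i-1}\cap D_i,&K_{i-1}\neq1,\\ \{g_i\},&K_{i-1}=1,\end{cases}
\qquad
Y_i^+=\begin{cases}D_i\cap D_{i+1},&K_i\neq1,\\ \{h_i\},&K_i=1.\end{cases}
$$
If $K_{i-1}\neq1$, the cells $D_{i-1}$ and $D_i$ share an axis, so they are consecutive in every geodesic chain. The part of such a chain up to $D_{i-1}$ covers $g_i$, and only its last cell meets $D_i$. The same argument applies on the other side. Hence in all cases $g_i\in Y_i^-\subseteq P_i^-$ and $h_i\in Y_i^+\subseteq P_i^+$.

For $u\in N_i$, the subtrees $Y_i^-$ and $uY_i^+$ are disjoint by Lemma \ref{criterion}. Let $\br(u)$ be the shortest segment from the first to the second. We have $\br(tut')=t\,\br(u)$ for $t\in K_{i-1}$ and $t'\in K_i$. We note the following.

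\begin{itemize}
\item[$(*)$] A segment of $Y_i^-$ that ends at the start of $\br(u)$ has its label in $\SP$. So does a segment of $uY_i^+$ that starts at the end of $\br(u)$.
\end{itemize}
Indeed, a non-trivial segment of this kind lies in the complete cell $D_{i-1}$ or $uD_{i+1}$. Its extension by $\br(u)$ has its label in $\Mon$ but leaves that cell. So Lemma \ref{complete}(a) applies.

Call $u\in N_i$ long if the label of $\br(u)$ has $\Lambda\geqslant\tau-1$, and short otherwise. The long parts are the classes of the equivalence relation on long elements generated by lying in the support of one element of $\Rel_{D_i}$. Then (B1) and the second half of (B2) hold.

If $u$ is short, then $\Lambda(g_i^{-1}uh_i)\leqslant1+(\tau-2)+1=\tau$ by $(*)$. If $u\in G_i\setminus N_i$, then $\Lambda(g_i^{-1}uh_i)\leqslant3\leqslant\tau$ by Lemma \ref{three} and \eqref{count}. The Small Cancellation Axiom now gives the first half of (B2).

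For $g\in Y_i^-$ and $h\in Y_i^+$, the segment $[g,uh]$ contains $\br(u)$. Therefore:
\begin{itemize}
\item[$(**)$] If $u,u'$ lie in one long part, then $g^{-1}uh$ and $g^{-1}u'h$ are $(\tau-1)$-linked.
\end{itemize}

\emph{Freeness.} Assume the left-sided axiom. Suppose a non-trivial $(t_1,\dots,t_{\nu-1})\in K$ fixes a tuple $c$. Let $i$ be the largest index with $t_i\neq1$, and put $t=t_i$, $s=t_{i-1}$. Then
$$
s^{-1}c_it=c_i,\qquad tc_{i+1}=c_{i+1}.
$$
Clearly $c_{i+1}$ is not a single element. Neither is $c_i$: if $c_i=\{u\}$, then $s=utu^{-1}\neq1$, and the axis of $s$ lies in $Y_i^-\cap uY_i^+$. So both parts are long.

Put $Y=D_i\cap D_{i+1}=Y_i^+=Y_{i+1}^-$. Choose $u\in c_i$ and $v\in c_{i+1}$, and write
$$
\br(u)=[g,uy],\qquad\br(v)=[y',vh],
$$
where $g\in Y_i^-$, $y,y'\in Y$ and $h\in Y_{i+1}^+$. Define
$$
a=g^{-1}uy,\qquad m_1=y^{-1}vh,\qquad m_2=y^{-1}tvh .
$$
Then $\Lambda(a)\geqslant\tau-1$ and $m_1\neq m_2$, and $m_1,m_2$ are $(\tau-1)$-linked by $(**)$.

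The word $am_1$ labels the path through $u^{-1}g,\ y,\ y',\ vh$. Its first section lies in $D_i$ and meets $D_{i+1}$ only at $y$. Its second section lies in $Y$. Its third section lies in $D_{i+1}$ and meets $D_i$ only at $y'$. So the word is reduced. Since $\tau-1\geqslant2$, neither $a$ nor $m_1$ is a small piece. By Lemma \ref{complete}(a), $am_1\notin\Mon$, the occurrence $m_1$ is maximal, and the maximal occurrence containing $a$ is $ae_1$ with $e_1=y^{-1}y'$. The same holds for $am_2$, with $e_2=y^{-1}ty'$. Hence
$$
e_1^{-1}m_1=y'^{-1}vh=e_2^{-1}m_2 .
$$
Put $l_1=1$ and $l_2=g^{-1}s^{-1}g$. The segment $[g,s^{-1}g]\subseteq Y_i^-$ ends at the start of $\br(s^{-1}u)$. So $l_2\in\SP$ by $(*)$, and $l_2a$ is a reduced word in $\Mon$. Finally,
$$
l_1ae_1=g^{-1}uy'\qquad\text{and}\qquad l_2ae_2=g^{-1}(s^{-1}ut)y'
$$
are $(\tau-1)$-linked by $(**)$. This contradicts the axiom.

For the right-sided axiom, take the least $i$ with $t_i\neq1$ and use the mirror image of this argument.
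\end{proof}

Propositions \ref{presentation} and \ref{isolation} and Lemma \ref{free} give our main result.

\begin{theorem}\label{main}
Let $\Rel$ satisfy the Compatibility Axiom and the Small Cancellation Axiom with $\tau\geqslant3$, and let $\Ideal$ be the ideal it generates. If the cell presentation of $\Rel$ satisfies the Acyclicity Axiom, then all conclusions of Theorem \ref{structure} hold for $k\Fr/\Ideal$. In particular, $k\Fr/\Ideal\neq0$. The Acyclicity Axiom follows from either Isolation Axiom.
\end{theorem}

\subsection{Algorithmic properties, examples and sharpness}\label{examples}

Given a well-order on $\Fr$, the \emph{greedy algorithm} repeatedly cancels the leading monomial of a polynomial by subtracting a layout with the same leading monomial. It stops when there is no such layout. As in \cite{AKPR}, it relies on an external source for the order and the layouts. We make no decidability claim for arbitrary $\Rel$.

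\begin{theorem}\label{greedy}
Let $\Rel$ satisfy the Compatibility Axiom, the Small Cancellation Axiom with $\tau\geqslant3$ and one of the Isolation Axioms. There is a well-order on $\Fr$, refining the order by characteristic, for which the layouts form a Gr\"obner basis: the leading monomial of each non-zero element of $\Ideal$ is the leading monomial of a layout. For $X\in k\Fr$ the following are therefore equivalent:
\begin{itemize}
\item $X\in\Ideal$;
\item some run of the greedy algorithm takes $X$ to $0$;
\item every run of the greedy algorithm takes $X$ to $0$.
\end{itemize}
\end{theorem}

\begin{proof}
In each class fix a monomial $U$, a block structure and the choices made before Lemma \ref{free}. By (B3) and Proposition \ref{product}(b), every monomial of the class is uniquely $\mu(u_1,\dots,u_\nu)$ with $u_i\in c_i$ for a chosen tuple $c$. Compare monomials successively by their characteristic, their class, the number of long parts in $c$, the tuple $c$, and lexicographically by $(u_1,\dots,u_\nu)$. Classes and tuples are well-ordered arbitrarily.

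Call a monomial normal if all its $u_i$ are normal. By Lemma \ref{free} and Theorem \ref{structure}, the normal monomials form a basis of $\A$.

Suppose some $u_i$ is not normal. Take $q\in J_i$ that meets no long part except $c_i$ and whose largest monomial in $c_i$ is $u_i$. Every other monomial of the layout $\mu(u_1,\dots,q,\dots,u_\nu)$ has smaller characteristic, or fewer long parts, or is lexicographically smaller. So every non-normal monomial is the leading monomial of a layout. It is consequently congruent to a combination of smaller normal monomials. Hence a non-zero element of $\Ideal$ cannot have a normal leading monomial. The equivalences follow because every run terminates.
\end{proof}

\paragraph{Groups with $C(7)$.}
Take a presentation satisfying the classical condition $C(7)$. As cells take the axes of the conjugates $r$ of the relators, with $J_C=(r-1)$, and the remaining edges. Stabilizers of different cells intersect trivially, and our pieces are labelled by classical pieces. Suppose $u\neq u'$ are congruent modulo $r$, and each of $[g,uh]$, $[g,u'h]$ is a union of three pieces. Then $[uh,u'h]$ is a union of six pieces and contains a relator, which is impossible. So $(\mathrm C_3)$ holds, and Theorem \ref{structure} applies to the group algebra of every $C(7)$ group.

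\paragraph{Amalgams.}
Let $\Fr$ have the basis $w,v_1,v_2$. As cells take the subtrees spanned by the left cosets of $\langle w,v_1\rangle$ and $\langle w,v_2\rangle$. Choose quotients $B_j$ of $k\langle w^{\pm1},v_j^{\pm1}\rangle$ in which $w$ is transcendental over $k$, and let their kernels be the ideals of the cells. The pieces are the segments labelled by powers of $w$. So $(\mathrm C_\tau)$ holds for every $\tau$.

For example, let $B_j$ be the commutative ring
$$
k[w^{\pm1},v_j]\big/\big(v_j^2+(1+w)v_j+1\big).
$$
For $i\geqslant2$, Lemma \ref{criterion} gives $K_{i-1}=g\langle w\rangle g^{-1}$ and $G_i\setminus N_i=g\langle w\rangle h^{-1}$, where $g,h$ are the projections of $1,U$ to $D_i$. So $Q_i$ is isomorphic to $B_j/k[w^{\pm1}]$, a free left module of rank one. By Remark \ref{flat}, the Acyclicity Axiom holds.

However, the relations given by Lemma \ref{converse} violate the left-sided Isolation Axiom for every $\tau$. Take $a=v_1$, $m_1=v_2$, $m_2=wv_2$ and $l_1=l_2=1$, and note that $\Lambda(v_j)=\infty$. The right-sided axiom fails symmetrically. Thus Acyclicity is strictly weaker than Isolation.

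We end with the two counterexamples. They parallel two classical facts: amalgams of rings need not embed their factors \cite{Co}, and the condition $C(5)$ is too weak for groups \cite{Go}.

\begin{theorem}\label{sharp}
Over every field $k$ there are sets of relations $\Rel$ that satisfy the Compatibility Axiom, generate the unit ideal, and in addition satisfy, respectively:
\begin{enumerate}
\item the Small Cancellation Axiom for every $\tau$;
\item the Small Cancellation Axiom for $\tau=2$, and both Isolation Axioms with $\theta=2$, that is, for all monomials that are not small pieces.
\end{enumerate}
\end{theorem}

\begin{proof}
1. In the amalgam above, define $B_1$ by $v_1=w-1$ and $B_2$ by $(w-1)v_2(w-1)=0$. The element $w$ is transcendental in $B_1$, which maps to $k(z)$ by $w\mapsto z$. It is transcendental in $B_2$ because of the representation
$$
w\mapsto\begin{pmatrix}z&0\\0&1\end{pmatrix},\qquad v_2\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix}.
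$$
Lemma \ref{converse} provides $\Rel$. In $\A$ the element $w-1=v_1$ is invertible, so the unit $v_2$ is zero.

2. Orient the $30$ edges of a dodecahedron and label them by distinct generators. Let $r_1,\dots,r_{12}$ be the boundary words of the faces. Attach a loop, labelled by one more generator $y$, at the base point of the twelfth pentagon. The cells are the translates in $T$ of the universal covers of these twelve labelled graphs. Their ideals are generated by
$$
r_1-1,\quad\dots,\quad r_{11}-1,\quad r_{12}-1-y .
$$
Each ideal is proper. For the last one use $r_{12}\mapsto z$, $y\mapsto z-1$.

Two faces share at most one edge, so the pieces are the vertices and the edges not labelled $y^{\pm1}$. Two vertices of a pentagon are joined by at most one reduced path of length at most $2$. A proper ideal contains no monomial, so $(\mathrm C_2)$ holds. Lemma \ref{converse} provides $\Rel$.

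The first eleven faces form a disc with boundary $r_{12}$. So $r_{12}=1$ in $\A$, the unit $y$ is zero, and $\A=0$.

It remains to check Isolation. Every dodecahedral letter is a small piece, since a relation coming from one of its two faces cannot be prolonged along the other face. So a word of $\Mon$ outside $\SP$ is read from $1$ in a unique cell. In a forbidden configuration, $m_1$ and $m_2$ therefore lie in one cell $D\ni1$, and
$$
e_2e_1^{-1}=m_2m_1^{-1}\in G_D .
$$
The overlaps $e_1,e_2$ are pieces. So this element is a closed path of length at most $2$ in a pentagon, and it is trivial. Hence $m_1=m_2$, a contradiction. The right-sided axiom is checked symmetrically.
\end{proof}

\end{document}
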